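# Exact velocities and modal weights of transmission eigenchannels in thick random waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract**

Multiple scattering randomizes the direction of a wave. Even so, measurements and simulations show that each transmission eigenchannel of a random waveguide keeps its own longitudinal velocity. Here we calculate these velocities for thick, many-mode samples with isotropic scattering. The matrix transport equation of the problem has a continuous family of conserved quantities, which allow its nonlinear boundary layer to be solved at the surface. This gives the modal weights and velocities of the eigenchannels, from the most open to the most closed, with no adjustable parameter. We prove that the velocity decreases strictly with eigenchannel index unless all waveguide modes have the same group velocity. It falls from the wave speed $c$ times the Milne constant to the harmonic mean of the modal velocities: from $0.818c$ to $0.637c$ in two dimensions, and from $0.710c$ to $0.500c$ in three. We also find the leading dependence of the velocity of open channels on their transmission.

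## Introduction

Transmission through a random waveguide with $N$ propagating modes is described by the transmission matrix $t$. Its singular vectors are the transmission eigenchannels (TEs), and the eigenvalues $\tau_1\ge\dots\ge\tau_N$ of $t^\dagger t$ give their transmission. The Dorokhov–Mello–Pereyra–Kumar theory accounts for the statistics of the $\tau_n$ by treating all modes as equivalent [1–3]. Every TE then has the same average modal makeup.

Genack, Huang, Maor and Shi found otherwise in microwave measurements and simulations [4]. The eigenchannel velocity (EV), which is the mean longitudinal velocity of the modes making up a TE, falls with the index $n$. It saturates at a different value for each TE as the sample is lengthened. Later work followed the EVs through the opening of a new mode [5] and into the interior of the sample [6]. In these studies the EVs were measured or simulated, and their limiting values were left unexplained.

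The obstacle to a calculation is that eigenvalues and eigenvectors are coupled when the modes are inequivalent [7]. Generalized scaling equations contain eigenvector correlations as inputs [8], and a recent exact solution for the multichannel Lyapunov spectrum assumes equivalent channels [9].

The closest theory is that of Gaspard and Goetschy [10,11]. Building on the work of Eilenberger [12] and Nazarov [13], they derived a nonlinear transport equation for a $2\times2$ matrix radiance and related it to the radiance of TEs. They solved it numerically, and analytically in the quasiballistic and diffusion approximations. Neither approximation gives the EVs of a thick sample. The EVs are formed within a mean free path of the surface, and most TEs decay on that same scale, so the angular and spatial dependence must both be kept.

In this study, we find the surface values of the solution for thick samples without either approximation. We obtain the modal weights of the TEs in Eq. (11), the EVs in Eqs. (12) and (13), their strict ordering and end values in Eq. (15), and their dependence on $\tau$ for open channels in Eq. (17).

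## Results

**Model and transport equation.** We consider scalar waves in a lossless, reciprocal, index-matched sample with weak isotropic scattering. The depth $z$ and length $L$ are in units of the mean free path, and velocities are in units of $c$. Mode $m$ has group velocity $\mu_m\in(0,1]$. Angle brackets denote the average over the $N$ modes, and $v_+=1/\langle1/\mu\rangle$ is assumed to be nonzero. We let $N\to\infty$ with a fixed distribution of $\mu$ before taking $L$ large, which corresponds to samples shorter than the localization length.

Let $p_{nm}$ be the fraction of the incident flux of the $n$th TE carried by mode $m$. Two EVs are in use,

$$v_n=\sum_m p_{nm}\mu_m,\qquad \frac1{\tilde v_n}=\sum_m\frac{p_{nm}}{\mu_m}.\tag{1}$$

The first is the EV of Ref. [4]. The second is the ratio of flux to energy density [6]. Reciprocity and the mirror symmetry of the ensemble make their statistics the same on the two surfaces [4], so we treat only the input.

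The matrix transport equation [10] is, up to the sign convention for $G$,

$$\mu\,\partial_zG=\tfrac12[Q,G],\qquad Q=\frac{v_+}{2}\left\langle\frac{G(\mu)+G(-\mu)}{\mu}\right\rangle .\tag{2}$$

It is rederived in Methods, together with the following form of the solution and its boundary conditions:

$$G(\pm\mu)=\begin{pmatrix}\mp f& se^{\varphi}\\ se^{-\varphi}&\pm f\end{pmatrix},\qquad \varphi=\chi\ \text{ at }z=0,\qquad \varphi=\theta-\chi\ \text{ at }z=L.\tag{3}$$

Here $\varphi(\mu,z)$ and $\chi(\mu,z)$ are real, $f=\tanh\chi$ and $s=1/\cosh\chi$. The parameter $\theta>0$ selects a group of TEs through

$$f(\mu_m,0)\equiv P_\theta(\mu_m)=\sum_np_{nm}F_\theta(\tau_n),\qquad F_\theta=\frac{\sinh\theta}{\cosh\theta+\cosh2x},\tag{4}$$

where $\tau=1/\cosh^2x$ and an ensemble average is understood. The function $F_\theta$ is a smoothed step at $2x=\theta$. The fraction of TEs it selects, $\nu=\langle P_\theta\rangle$, increases from 0 to 1 with $\theta$.

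The nonzero elements of $Q$ are $Q_\pm=v_+\langle se^{\pm\varphi}/\mu\rangle\equiv qe^{\pm\psi}$. With $\delta=\varphi-\psi$, Eq. (2) gives

$$\mu\,\partial_z(se^{\pm\varphi})=\pm Q_\pm f,\qquad \mu\,\partial_zf=qs\sinh\delta,\qquad \mu\,\partial_z\varphi=q\sinh\chi\cosh\delta.\tag{5}$$

The definition of $\psi$ implies $\langle s\sinh\delta/\mu\rangle=0$, so $\langle f\rangle=\nu$ at every depth.

**Conserved quantities.** For $\zeta>0$, define

$$B_\pm=\left\langle\frac{\mu se^{\pm\varphi}}{\mu^2+\zeta^2}\right\rangle,\qquad A=\left\langle\frac{f}{\mu^2+\zeta^2}\right\rangle .$$

Equation (5) gives $\partial_zB_\pm=\pm Q_\pm A$. With the identity $\zeta^2/[\mu(\mu^2+\zeta^2)]=1/\mu-\mu/(\mu^2+\zeta^2)$, it also gives $2\zeta^2\partial_zA=Q_+B_--Q_-B_+$. Therefore

$$I(\zeta)=B_+B_--\zeta^2A^2\tag{6}$$

is independent of depth for every $\zeta$ and every $L$. The limit $\zeta\to0$ shows that $q$ is constant. These invariants are constructed in the same way as those of the classical Gaudin magnet [14], with depth in the role of time.

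At the input, $se^{\pm\varphi}=1\pm P_\theta$, so that

$$I(\zeta)=a^2-\left|\left\langle\frac{P_\theta}{\mu-i\zeta}\right\rangle\right|^2,\qquad a(\zeta)=\left\langle\frac{\mu}{\mu^2+\zeta^2}\right\rangle.\tag{7}$$

The modal weights at the surface are thus tied to the state deep within the sample.

**The interior of a thick sample.** For each $\eta>0$, Eq. (5) has a uniform solution with $\delta=0$ and $\sinh\chi=\eta\mu$. We mark it with a hat:

$$E=\sqrt{1+\eta^2\mu^2},\qquad \hat f=\frac{\eta\mu}{E},\qquad \hat q=v_+\left\langle\frac1{\mu E}\right\rangle,\qquad \nu=\langle\hat f\rangle.\tag{8}$$

This is the uniform current-carrying state of superconductivity theory, continued to imaginary phase gradient. The last relation assigns one $\eta$ to each $\nu\in(0,1)$.

Supplementary Note 1 proves that every solution of the boundary-value problem comes exponentially close to this state near the centre of the sample. It also shows that the step in Eq. (4) becomes sharp on the scale of $n/N$. As $L\to\infty$ at fixed $\nu$, $P_\theta$ may therefore be replaced by the cumulative modal weight

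$$P(\mu_m)=\sum_{n\le\nu N}p_{nm}.$$

Equating the values of $I$ at the surface and in the interior gives

$$\left|\left\langle\frac{P}{\mu-i\zeta}\right\rangle\right|^2=a^2-(1-\eta^2\zeta^2)\,b^2,\qquad b(\zeta)=\left\langle\frac{\mu}{E(\mu^2+\zeta^2)}\right\rangle.\tag{9}$$

**Modal weights and eigenchannel velocities.** Equation (9) has exactly one nonnegative solution. To express it, define

$$\frac1{Z(w)}=\frac1\nu\left\langle\frac{\hat f}{E-w}\right\rangle,\qquad \mathcal A[h]=\frac1\pi\int_0^\pi h(w=\cos\alpha)\,d\alpha.\tag{10}$$

The factorization in Supplementary Note 2 yields

$$\boxed{\ \ln P(\mu)=\eta\mu\;\mathcal A\!\left[\frac{w\ln Z(w)}{1+\eta^2\mu^2-w^2}\right].\ }\tag{11}$$

The weight of mode $m$ in a TE with $n/N=\nu$ is $p_{nm}=N^{-1}\partial_\nu P(\mu_m)$. Statements about a given $n/N$ refer throughout to averages over an arbitrarily narrow, fixed interval of $n/N$.

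The EV is $v=d\langle\mu P\rangle/d\nu$. The derivative is evaluated in Supplementary Note 3, with the result

$$\boxed{\ v_n=\frac1{\pi\eta}\int_0^\pi\Big[Z(\cos\alpha)+\cos\alpha\,\ln Z(\cos\alpha)\Big]d\alpha,\qquad \frac nN=\left\langle\frac{\eta\mu}{\sqrt{1+\eta^2\mu^2}}\right\rangle.\ }\tag{12}$$

Neither the length nor the scattering strength appears. The saturated EVs are fixed by the modal velocities of the empty waveguide.

The second EV follows from the limit $\zeta\to0$ of Eq. (9), which is $v_+\langle P/\mu\rangle=\sqrt{1-\hat q^2}$. Since $d\nu/d\eta=\langle\mu/E^3\rangle$ and $d\hat q/d\nu=-v_+\eta$, differentiation gives

$$\tilde v_n=\frac{\sqrt{1-\hat q^2}}{\eta\,\hat q}.\tag{13}$$

In three dimensions the density of $\mu$ is $2\mu$. Setting $\eta=\sinh\kappa$ gives $\hat q=\kappa/\sinh\kappa$ and

$$\frac nN=\coth\kappa-\frac{\kappa}{\sinh^2\kappa},\qquad \tilde v_n=\sqrt{\frac1{\kappa^2}-\frac1{\sinh^2\kappa}}.\tag{14}$$

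**Ordering of the velocities.** Suppose that the modal velocities are not all equal. Supplementary Notes 3 and 4 prove that

$$\frac{dv}{d\nu}<0\quad(0<\nu<1),\qquad v(\nu\to0)=z_0,\qquad v(\nu\to1)=v_+,\tag{15}$$

where

$$z_0=-\frac1\pi\int_0^\infty\ln\frac{\zeta^2a(\zeta)}{\langle\mu\rangle}\,d\zeta.\tag{16}$$

As $\nu\to0$, Eq. (9) reduces to the Wiener–Hopf equation for Chandrasekhar's $H$-function, and $P\propto H(\mu)$. Thus $z_0=\langle\mu H\rangle/\langle H\rangle$, which is the extrapolation length of the Milne problem [15]. Equation (11) extends the $H$-function to the whole transmission spectrum.

The velocity $\tilde v$ also decreases strictly. The quantity $\hat q^{-2}$ is a power mean of order $-1/2$ of the functions $1+\eta^2\mu^2$. It is therefore strictly concave in $\eta^2$, and it equals 1 at $\eta=0$. Hence its chord slope, $\tilde v^2=(\hat q^{-2}-1)/\eta^2$, falls strictly from its initial value $v_+\langle\mu\rangle$.

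The end values for wide waveguides are listed below. The Milne constants are known from Refs. [15,16].

| | Density of $\mu$ | $v$ as $n/N\to0$ | $v$ as $n/N\to1$ | $\tilde v$ as $n/N\to0$ |
|---|---|---|---|---|
| 2D | $\mu/\sqrt{1-\mu^2}$ | $\frac12+\frac1\pi=0.818$ | $2/\pi=0.637$ | $1/\sqrt2$ |
| 3D | $2\mu$ | $0.7104$ | $1/2$ | $1/\sqrt3$ |

**Velocities of open channels.** The TEs that carry the flux make up a fraction of order $1/L$ of the spectrum and require a separate limit. Let $\bar T=2\langle\mu\rangle/L$ be the Ohmic mean transmission. For every fixed $\theta$, Supplementary Note 4 gives

$$\frac1N\sum_n(v_n-z_0)F_\theta(\tau_n)=-\frac\beta3\left(\frac{\bar T\theta}{2}\right)^3+o(L^{-3}),\tag{17}$$

with

$$\beta=\frac{3}{4\pi\langle\mu\rangle^2}\int_0^\infty\left[\frac{\langle\mu^3\rangle}{\langle\mu\rangle}-\frac1a\left\langle\frac{\mu^3}{\mu^2+\zeta^2}\right\rangle\right]d\zeta .$$

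In two dimensions, $\beta=2/\pi^3$.

The bimodal law is the uniform density $\bar T\,dx$ [1,13], and $\int_0^\infty(x^2-\pi^2/12)F_\theta\,dx=\theta^3/24$. Equation (17) is therefore the integrated form of

$$v(\tau)\simeq z_0-\beta\,\bar T^2\left[\operatorname{arccosh}^2\frac1{\sqrt\tau}-\frac{\pi^2}{12}\right].\tag{18}$$

We establish Eq. (18) in this integrated sense. Open channels share the velocity $z_0$, with no correction of first order in $1/L$.

## Discussion

The distinct, saturated EVs found in Ref. [4] follow from conservation laws. In the interior, a group of TEs has an angular distribution set by the fraction $\nu$ of channels it contains. The invariants $I(\zeta)$ carry this information unchanged to the surface. The rate at which the interior state is approached does not depend on $N$, in keeping with the observation that saturation is unrelated to localization.

Two parameters of Ref. [4] acquire a further meaning. The velocity $v_+$, introduced there through the density of states, is the EV of the most closed channels. The Milne constant is the EV of the open channels.

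The two definitions in Eq. (1) give different values, and it is $\tilde v$ that converts flux to energy density. Inserting the open-channel value $1/\sqrt d$ for $v_T$ and the Boltzmann value $D=1/d$ in the relation $D=z_bv_T$ of Ref. [4] gives $z_b=1/\sqrt d$. This suggests comparing the ratio 0.711 in those two-dimensional simulations with $1/\sqrt2=0.707$, rather than with the three-dimensional constant 0.7104.

The results are exact consequences of Eqs. (2)–(4) and hold to leading order in $N$. They do not describe fluctuations of EVs, localized samples, vector waves, or the immediate neighbourhood of a mode threshold [5]. No new measurements or simulations are reported. Since Eq. (12) has no free parameter, it can be tested by plotting $v_n$ against $n/N$ for samples of different width and disorder.

## Methods

**Coupled-mode model.** Equation (2) was derived from the wave equation in Ref. [10] by a saddle-point method. To establish Eqs. (3) and (4) directly, we use a white-noise coupled-mode model of the kind considered in Ref. [7].

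The flux amplitudes, with $m=\pm1,\dots,\pm N$ and $\mu_{-m}=-\mu_m$, obey the Stratonovich equation $\partial_z\mathbf c=X\mathbf c$. Here $X_{mn}=i\,\mathrm{sgn}(m)\,U_{mn}/\sqrt{|\mu_m\mu_n|}$, and $U$ is a Hermitian Gaussian noise with

$$\overline{U_{mn}(z)U_{kl}(z')}=\frac{v_+}{2N}\,\delta(z-z')\,(\delta_{ml}\delta_{nk}+\delta_{m,-k}\delta_{n,-l}).$$

In this derivation, $\mu$ takes finitely many values, each shared by a finite fraction of the modes. For continuous distributions we adopt the same equations, as in Ref. [10]. The solution in Results and in the Supplementary Notes applies to both cases.

**Boundary values.** Take two solutions and combine them as $\mathbf c^+\otimes e_++\mathbf c^-\otimes e_-$, with $e_\pm=(\pm1,1)^T$. Let $e'_\pm=(\pm e^\theta,1)^T$, and define two subspaces:

- $\mathcal L$ contains the solutions whose right- and left-moving parts at $z=0$ lie along $e_+$ and $e_-$, respectively.
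- $\mathcal R$ contains those whose right- and left-moving parts at $z=L$ lie along $e'_-$ and $e'_+$, respectively.

With $\varpi=\tanh(\theta/2)$, the conditions for $\mathcal R$ are $\mathbf c^+_\to(L)=-\varpi\mathbf c^-_\to(L)$ and $\mathbf c^-_\leftarrow(L)=-\varpi\mathbf c^+_\leftarrow(L)$. Put $\xi=\mathbf c^-_\to(0)$ and $\xi'=\mathbf c^+_\leftarrow(0)$. The scattering matrix, with blocks $r,t,r',t'$, and its adjoint give

$$\mathbf c^-_\to(L)=t\xi+r'\mathbf c^-_\leftarrow(L),\qquad \mathbf c^+_\leftarrow(L)=t'^\dagger\xi'+r'^\dagger\mathbf c^+_\to(L),$$

$$\mathbf c^-_\leftarrow(0)=r\xi+t'\mathbf c^-_\leftarrow(L),\qquad \mathbf c^+_\to(0)=r^\dagger\xi'+t^\dagger\mathbf c^+_\to(L).$$

These equations are solved by inverting $1-\varpi^2r'r'^\dagger$, whose inverse has norm at most $\cosh^2(\theta/2)$. Thus $\mathcal L$ and $\mathcal R$ are complementary. Using unitarity and $F_\theta(\tau)=\varpi\tau/(1-\varpi^2+\varpi^2\tau)$, we find

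$$\mathbf c^+_\to(0)=-F_\theta(t^\dagger t)\,\xi\quad(\xi'=0),\qquad \mathbf c^-_\leftarrow(0)=-F_\theta(t't'^\dagger)\,\xi'\quad(\xi=0).$$

Let $\mathcal G(z)$ equal $+1$ on $\mathcal L$ and $-1$ on $\mathcal R$, both evaluated at depth $z$. Define the $2\times2$ blocks $G_m=\mathrm{sgn}(m)\mathcal G_{mm}$. The relations above and reciprocity, $t'=t^T$, give for $m>0$

$$G_{\pm m}(0)=\begin{pmatrix}\mp P_\theta&1+P_\theta\\1-P_\theta&\pm P_\theta\end{pmatrix},\qquad P_\theta=[F_\theta(t^\dagger t)]_{mm},\qquad G_m(L)e'_-=-e'_-.$$

This establishes Eq. (4).

**Disorder average.** We have $\partial_z\mathcal G=[X,\mathcal G]$. A perturbation $\delta X$ just to the left of $z$ moves only $\mathcal L$, and one just to the right moves only $\mathcal R$. The two responses are $\delta\mathcal G=\frac12(1\mp\mathcal G)\delta X(1\pm\mathcal G)$, with mean $\frac12(\delta X-\mathcal G\,\delta X\,\mathcal G)$. Gaussian integration by parts [17] then gives the exact equation

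$$\partial_z\overline{\mathcal G}=-\tfrac12\overline{[\mathcal C,\mathcal G]},\qquad \mathcal C_{ml}=-\frac{\delta_{ml}}{\mu_m}\,\frac{v_+}{2N}\sum_n\frac{G_n}{|\mu_n|}+\frac{v_+}{2N}\frac{\mathcal G_{-l,-m}}{|\mu_m\mu_l|}.$$

Now $\mathcal G(z)=M\mathcal G(0)M^{-1}$, where $M$ is the transfer matrix and $\mathcal G(0)$ is bounded independently of $N$. At fixed $L$, Itô's formula and the inequalities of Hölder and Grönwall bound the means of $N^{-1}\mathrm{Tr}(M^\dagger M)^k$ uniformly in $N$. By flux conservation, $M^{-1}$ has the same singular values as $M$. The second term in $\mathcal C$ therefore contributes $O(1/N)$ to mode averages.

The derivative of a mode average of $G_m$ with respect to $U(z')$ is $1/N$ times a product of four transfer matrices and bounded matrices. The Gaussian Poincaré inequality then bounds its variance by $O(N^{-2})$. The average of the first term factorizes, and Eq. (2) follows for every limit point as $N\to\infty$. Our analysis applies to every solution, so uniqueness is not needed.

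**Real parametrization.** Equation (2) preserves $\mathrm{Tr}\,G=0$, $G^2=1$ and $G(-\mu)=-\sigma_3G(\mu)\sigma_3$, all of which hold at $z=0$. The derivation of Eq. (6) uses only the equations for the matrix elements, so $Q_+Q_-$ is constant. Since $Q_\pm(0)>0$, both remain positive.

For $\mu>0$, write the eigenvectors of $G$ with eigenvalues $\pm1$ as $(\pm R_\pm,1)^T$, as in the Riccati method [18]. They obey

$$\pm2\mu\,\partial_zR_\pm=Q_+-Q_-R_\pm^2,\qquad R_+(0)=1,\qquad R_-(L)=e^\theta .$$

Hence $R_\pm$ are positive and are bounded above and below uniformly in $\mu$. Setting $R_\pm=e^{\varphi\mp\chi}$ gives Eq. (3).

## Supplementary Notes

### 1. Convergence to the uniform state

Fix $\nu_0<1$. The constants below are uniform for $0<\nu\le\nu_0$ and $L\ge2$. Given a solution, choose $\eta$ so that $\langle\hat f\rangle=\langle f\rangle=\nu$, and define

$$\Delta=\chi-\hat\chi,\qquad h=\cosh\delta\cosh\Delta-1,\qquad \mathcal D=\langle h/\mu\rangle,$$

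$$K=\langle(f-\hat f)\varphi\rangle=\langle(f-\hat f)\delta\rangle .$$

The use of $K$ follows Rockafellar's monotonicity argument for convex–concave Hamiltonians [19].

Equation (5), together with $\langle s\sinh\delta/\mu\rangle=0$ and $\langle(f-\hat f)\sinh\hat\chi/\mu\rangle=0$, gives

$$\partial_zK=q\left\langle\frac{s\delta\sinh\delta+(f-\hat f)(\cosh\delta\sinh\chi-\sinh\hat\chi)}{\mu}\right\rangle .$$

With $\hat s=1/E$, we have $(f-\hat f)\sinh\chi=\hat s\cosh\Delta-s$ and $(\hat f-f)\sinh\hat\chi=s\cosh\Delta-\hat s$. The numerator is therefore

$$s\,(\delta\sinh\delta-\cosh\delta+\cosh\Delta)+\hat s\,h .$$

The first term is nonnegative because $\delta\sinh\delta\ge\cosh\delta-1$. Also $|K|\le\langle|\Delta\delta|\rangle\le\mathcal D$, because $h\ge(\delta^2+\Delta^2)/2$. At the input, $Q_+\ge1$ and $Q_-\ge v_+(1-\nu)$, so $q^2\ge v_+(1-\nu)$. There is thus a uniform $\lambda>0$ with

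$$\partial_zK\ge\lambda\mathcal D\ge\lambda|K|.\tag{S1}$$

The boundary conditions give $K=\langle(f-\hat f)\chi\rangle$ at $z=0$ and $K=-\langle(f-\hat f)\chi\rangle$ at $z=L$. Since $(f-\hat f)\Delta\ge0$ and $0\le\hat\chi\le\eta$, we have $K(0)\ge-2\eta$ and $K(L)\le2\eta$. Integrating Eq. (S1) yields

$$-2\eta e^{-\lambda z}\le K(z)\le2\eta e^{-\lambda(L-z)} .$$

The integral of $\mathcal D$ over a unit interval at distance $l$ from the nearer surface is then at most $C\eta e^{-\lambda l}$. Consequently,

$$\int_0^L(\mathcal D+\sqrt{\mathcal D})\,dz\le C\sqrt\eta,\qquad \mathcal D(z_*)\le C\eta e^{-\lambda L/2}$$

for some $z_*$ near $L/2$.

Each of $|f-\hat f|$, $|se^{\pm\delta}-\hat s|$ and $|\cosh\delta\sinh\chi-\eta\mu|$ is at most $C(h+\sqrt h)$. Evaluating the invariants at $z_*$ gives

$$|q-\hat q|\le Ce^{-\lambda L/4},\qquad |I(\zeta)-(1-\eta^2\zeta^2)b^2|\le\frac{Ce^{-\lambda L/4}}{(1+\zeta^2)^2},\tag{S2}$$

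where the decay at large $\zeta$ uses $\langle f-\hat f\rangle=0$.

At either surface, $|K|\le2\eta$ implies $\langle(f-\hat f)\Delta\rangle\le4\eta$. The product $(f-\hat f)\Delta$ is at least a positive constant times $\min(\Delta^2,|\Delta|)$, so $\langle|\chi|\rangle=O(\sqrt\eta)$ there. Integrating $\partial_z\langle\mu\varphi\rangle=q\langle\cosh\delta\sinh\chi\rangle$ across the sample now gives

$$\theta=\eta\hat qL+O(\sqrt\eta).\tag{S3}$$

It remains to show that the step becomes sharp. The product $\eta\hat q$ increases strictly with $\eta$, since its derivative is $v_+\langle1/(\mu E^3)\rangle$. For $\nu_-<\nu<\nu_+$, the corresponding values of $\theta$ are therefore separated by amounts proportional to $L$, while the step $F_\theta$ has width of order unity.

It follows that the fraction of TEs with $2x_n<\theta(\nu)-\sqrt L$ is at least $\nu_--o(1)$. Likewise, the fraction with $2x_n<\theta(\nu)+\sqrt L$ is at most $\nu_++o(1)$. Letting $\nu_\pm\to\nu$ gives

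$$\frac1N\sum_n\left|F_\theta(\tau_n)-\mathbf 1_{n\le\nu N}\right|\to0 .$$

Since $\sum_mp_{nm}=1$, the function $P_\theta$ and the cumulative weight have the same weak limit points. Both lie between 0 and 1, so the limits also hold against the integrable function $1/\mu$. By Eqs. (7) and (S2), every limit point satisfies Eq. (9).

### 2. Solution for the modal weights

*Uniqueness.* For $P\ge0$, the function $S(y)=\langle P/(\mu-y)\rangle$ has positive real part in the left half-plane. An analytic function with positive real part is outer, so it is determined up to a constant phase by its modulus on the boundary [20]. The phase is fixed by $S>0$ on the negative axis. Thus Eq. (9) determines $S$, and hence $P$.

*Construction.* Set $w^2=1-\eta^2\zeta^2$, so that $\eta^2(\mu^2+\zeta^2)=E^2-w^2$. Then $a\pm wb=\eta\nu/Z(\pm w)$, and Eq. (9) becomes

$$|S(i\zeta)|^2=\frac{\eta^2\nu^2}{Z(w)Z(-w)}.\tag{S4}$$

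First take $J$ distinct velocities in increasing order, with $\eta\mu_j=\sinh\chi_j$ and $E_j=\cosh\chi_j$. The function $1/Z$ has $J-1$ zeros $w_k=\cosh\sigma_k$, with $\chi_k<\sigma_k<\chi_{k+1}$. Put $\eta y_k=\sinh\sigma_k$. Then

$$Z(w)=\frac{\prod_j(E_j-w)}{\prod_k(w_k-w)},\qquad Z(w)Z(-w)=\eta^2\frac{\prod_j(\mu_j^2+\zeta^2)}{\prod_k(y_k^2+\zeta^2)}.$$

Equation (S4) is solved by

$$S(y)=\nu\,\frac{\prod_k(y_k-y)}{\prod_j(\mu_j-y)},$$

and the interlacing of zeros and poles makes the weights $P(\mu_j)$ positive.

We divide the residues of $S$ by those of $\nu/Z$, using $\hat f_j=\tanh\chi_j$ and

$$\frac{\sinh\sigma-\sinh\chi}{\cosh\sigma-\cosh\chi}=\coth\frac{\sigma+\chi}{2}.$$

This gives

$$P(\mu)=\frac{\prod_j\tanh\frac12(\hat\chi+\chi_j)}{\prod_k\tanh\frac12(\hat\chi+\sigma_k)},\qquad \sinh\hat\chi=\eta\mu.\tag{S5}$$

Interlacing shows that $0<P<1$.

For $w=\cos\alpha$, we have the Fourier series

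$$\ln(\cosh\sigma-w)=\sigma-\ln2-2\sum_{l\ge1}\frac{e^{-l\sigma}}{l}\cos l\alpha,\qquad \frac{w\sinh\chi}{\cosh^2\chi-w^2}=2\sum_{l\ \mathrm{odd}}e^{-l\chi}\cos l\alpha .$$

The average $\mathcal A$ of their product is $\ln\tanh\frac12(\chi+\sigma)$. This converts Eq. (S5) into Eq. (11).

Expanding $S$ and $1/Z$ at infinity gives

$$\langle\mu P\rangle=\nu\Big(\sum\mu_j-\sum y_k\Big),\qquad \eta\langle\mu\rangle=\nu\Big(\sum E_j-\sum w_k\Big).$$

Combining these with $\mathcal A[w\ln(\cosh\sigma-w)]=\sinh\sigma-\cosh\sigma$ yields

$$\langle\mu P\rangle=\langle\mu\rangle+\frac\nu\eta\,\mathcal A[w\ln Z].\tag{S6}$$

A general distribution of $\mu$ is a weak limit of discrete ones. The bounds $0<P<1$ and $1-w\le Z\le1+\sqrt{1+\eta^2}$ allow passage to the limit in Eqs. (9), (11) and (S6).

### 3. Eigenchannel velocity and its monotonicity

A dot denotes $\eta\,\partial_\eta$ at fixed $w$, and a prime denotes $\partial_w$. For $Y=1/[E(E-w)]$, direct differentiation with $\dot E=E-1/E$ gives

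$$\dot Y=-2Y+\frac{(1-w^2)Y'-E^{-3}}{w}.$$

We have $\langle\mu Y\rangle=\nu/(\eta Z)$ and $\langle\mu/E^3\rangle=d\nu/d\eta$. With $\gamma=\dot\nu/\nu=(1/Z)'(0)>0$, it follows that

$$\dot Z=(1+\gamma)Z+\frac{(1-w^2)Z'+\gamma Z^2}{w}.\tag{S7}$$

The bound $(1-w)|Z'|\le Z$ justifies differentiation under $\mathcal A$. Integration by parts in $\alpha$ gives $\mathcal A[(1-w^2)Z'/Z]=\mathcal A[w\ln Z]$. Equation (S7) then implies

$$\nu\frac{d}{d\nu}\left(\frac{\mathcal A[w\ln Z]}{\eta}\right)=\frac{\mathcal A[Z]}{\eta}.$$

Differentiating Eq. (S6) gives $\eta v=\mathcal A[Z+w\ln Z]$, which is Eq. (12). A second differentiation gives

$$\eta\dot v=\mathcal A\left[2\gamma Z+\frac{(1-w^2)Z'+\gamma Z^2}{w}\right].\tag{S8}$$

Now $1/Z$ is the Stieltjes transform of a probability measure on $[1,\sqrt{1+\eta^2}]$. Its reciprocal therefore has the Nevanlinna representation [21]

$$Z(w)=Z_0-w\,[1+u(w)],\qquad u(w)=\int_0^1\frac{\rho(dk)}{1-kw},\qquad\rho\ge0.$$

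For finitely many velocities this is the partial-fraction expansion of $Z$, with $\rho$ concentrated at the reciprocals of its poles. The measure $\rho$ vanishes only when there is a single velocity. Positivity of $Z$ gives $wu<Z_0$ on $(-1,1)$, and $\gamma=[1+u(0)]/Z_0^2$.

Substitution turns the negative of the integrand in Eq. (S8) into

$$(\gamma-1)w+\int\frac{2k-(1+k^2)w}{(1-kw)^2}\,\rho(dk)+\gamma u\,(2Z_0-wu).$$

The kernel is bounded in magnitude by $2/(1-kw)$ and $u$ is bounded, so the integrations may be interchanged. We use

$$\mathcal A[w]=0,\qquad \mathcal A[(1-kw)^{-2}]=(1-k^2)^{-3/2},\qquad \mathcal A[w(1-kw)^{-2}]=k(1-k^2)^{-3/2}$$

to obtain

$$-\eta^2\frac{dv}{d\eta}=\int\frac{k\,\rho(dk)}{\sqrt{1-k^2}}+\gamma\,\mathcal A[u(2Z_0-wu)].$$

Both terms are positive when $\rho\ne0$. Since $\nu$ increases with $\eta$, this proves $dv/d\nu<0$.

### 4. The most closed and the open channels

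*Closed channels.* As $\eta\to\infty$, dominated convergence in Eq. (10) gives $\eta/Z(w)\to\langle1/\mu\rangle$ for $|w|<1$. The bounds on $Z$ in Note 2 show that $Z/\eta$ stays bounded and that $\mathcal A[w\ln Z]/\eta\to0$. Hence $v\to v_+$.

*Open channels.* The Poisson formula for $\ln|yS(y)/\nu|$, expanded as $y\to-\infty$, gives

$$\frac{\langle\mu P\rangle}{\nu}=-\frac1\pi\int_0^\infty\ln\frac{\zeta^2|S(i\zeta)|^2}{\nu^2}\,d\zeta.\tag{S9}$$

The same formula holds for $P_\theta$ at finite $L$.

At fixed $\zeta$, we have $\partial_\eta(w/E)=-\eta(\mu^2+\zeta^2)/(wE^3)$. Equation (9) then gives $\partial_\nu|S|^2=2\eta b$, so that

$$|S(i\zeta)|^2=\left\langle\frac{\Omega(\mu)}{\mu^2+\zeta^2}\right\rangle,\qquad \Omega=2\int_0^\nu\hat f\,d\nu',\qquad\langle\Omega\rangle=\nu^2 .$$

Uniformly in $\mu$,

$$\Omega=\frac{\nu^2\mu}{\langle\mu\rangle}\left[1+\frac{\eta^2}{4}\left(\frac{\langle\mu^3\rangle}{\langle\mu\rangle}-\mu^2\right)+O(\eta^4)\right].$$

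Because $\langle\Omega\rangle=\nu^2$, the remainder in the logarithm in Eq. (S9) is $O(\eta^4/(1+\zeta^2))$. With $\nu=\eta\langle\mu\rangle+O(\eta^3)$, we find

$$\langle\mu P\rangle=z_0\nu-\tfrac13\beta\nu^3+O(\nu^5).\tag{S10}$$

Since $v$ is monotone, this proves $v\to z_0$ as $\nu\to0$.

Now hold $\theta$ fixed and let $L\to\infty$. Equation (S3) gives $\nu=\frac12\bar T\theta\,[1+o(1)]$. For any nonnegative weight, $|S(i\zeta)|^2\ge\nu^2/[2(1+\zeta^2)]$. Equations (S2) and (S9) therefore show that replacing $P$ by $P_\theta$ in Eq. (S10) produces an exponentially small error. This proves Eq. (17).

In two dimensions, $\langle\mu\rangle=\pi/4$. Setting $\zeta=\sinh\sigma$ gives $a=\frac\pi2(1-\tanh\sigma)$. The argument of the logarithm in Eq. (16) is then $(1-e^{-2\sigma})\tanh\sigma$, and integration recovers $z_0=\frac12+\frac1\pi$. The integrand defining $\beta$ is $e^{-2\sigma}/4$, whose integral over $\zeta$ is $1/6$. Thus $\beta=2/\pi^3$.
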